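\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GU}{\mathbf{GU}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\varepsilon}
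\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}

\title[Regular characters in arbitrary residue characteristic]{Regular characters of groups of type $\mathsf{A}_n$ in arbitrary residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Representations of compact $p$-adic groups, representation zeta functions, Ennola duality}
\subjclass[2020]{20C15, 20G25, 11M41}

\begin{document}

\begin{abstract}
Let $\lri$ be a compact discrete valuation ring with residue field of cardinality $q$ and characteristic $p$. Krakovski, Onn and Singla constructed the regular characters of $\GL_n(\lri)$ and $\GU_n(\lri)$ for odd $p$, and those of $\SL_n(\lri)$ and $\SU_n(\lri)$ for $p\nmid 2n$. We construct the regular characters of all four families with no restriction on $p$. For $\SL_n(\lri)$ and $\SU_n(\lri)$ we show that the regular part of the representation zeta function always has abscissa of convergence $2/n$. We also compute the full representation zeta function of $\SL_2(\lri)$ for every $\lri$ with $p=2$. It depends only on $q$ and the ramification index, and in characteristic two it has a double pole at $s=1$.
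\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $\lri$ be the ring of integers of a non-Archimedean local field, with maximal ideal $\fp=\pi\lri$, valuation $\val$, and residue field $k$ of cardinality $q$ and characteristic $p$. Put $\lri_\ell=\lri/\fp^\ell$. For $n\ge2$ let $\G$ be $\GL_n$ or the unramified unitary group $\GU_n$, and set $\ee=1$ or $\ee=-1$ accordingly. Let $\G'=\G\cap\SL_n$. Fix $\ell\ge 2$ and let $\K^i$ be the kernel of $\G(\lri_\ell)\to\G(\lri_i)$. The characters of $\K^{\ell-1}$ are indexed by $n\times n$ matrices over $k$, or by hermitian matrices in the unitary case; see Section~\ref{sec:notation}.

\begin{definition}
A character of $\K^{\ell-1}$ is \emph{regular} if its matrix is cyclic. An irreducible character of $\G(\lri_\ell)$ is \emph{regular} if it lies above such a character. The characteristic polynomial of the matrix, which lies in $k[t]$, is then called its \emph{residual polynomial}. An irreducible character of $\G'(\lri_\ell)$ is \emph{regular} if it occurs in the restriction of a regular character of $\G(\lri_\ell)$.
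\end{definition}

The inflations of these characters are the regular characters of $\G(\lri)$ and $\G'(\lri)$ of level $\ell-1$. Following work of Hill \cite{Hill}, Krakovski, Onn and Singla \cite{KOS} constructed and enumerated them for $\G$ when $p$ is odd, and for $\G'$ when $p\nmid 2n$. Stasinski and Stevens \cite{SS} treated $\GL_n$ for all $p$. Shechter \cite{Shechter} and Takase \cite{Takase} treated other classical groups for odd $p$.

To our knowledge, the remaining cases of type $\mathsf A$ have been settled only in rank one, and there only in part. The characters of $\SL_2(\mathbb Z_2)$ were found by Nobs and Wolfart \cite{NW}, which gives the zeta function of that group \cite{AKOV1}. For general $\lri$ with $p=2$, Hassain and Singla \cite{HS} and Hassain \cite{Hassain} constructed the characters of $\SL_2(\lri)$, at all levels in characteristic two and at large levels in characteristic zero. Sharpening bounds of H\"as\"a and Stasinski \cite{HaSt}, it is shown in \cite{HS} that the abscissa of convergence is $1$ in characteristic two as well. These papers do not provide a counterpart of Jaikin-Zapirain's formula \cite{Jaikin} for the zeta function when $p$ is odd.

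In this paper we remove all hypotheses on $p$ from the construction, for every $n$, and we supply the missing formula in rank one.

\subsection{Main results}
Throughout, $\lri$ is arbitrary unless stated otherwise, $m=\lfloor\ell/2\rfloor$ and $m'=\ell-m$.

\begin{thmABC}\label{thm:A}
Every irreducible character $\sigma$ of $\K^m$ above a regular character of $\K^{\ell-1}$ extends to its stabiliser $I$ in $\G(\lri_\ell)$. Each extension $\tilde\sigma$ induces irreducibly to $\G(\lri_\ell)$, and every regular character arises in this way.
\end{thmABC}

The new case is $\GU_n$ with $p=2$. The proof avoids the logarithm used in \cite{KOS}. It adapts the parabolic subalgebras of \cite{SS} to self-dual flags.

Let $Z=\G_1(\lri_\ell)$, where $\G_1$ is $\GL_1$ or $\GU_1$. For $\lambda\in\Irr(Z)$ write $\chi\lambda=\chi\cdot(\lambda\circ\det)$, and let
$X(\chi)=\{\lambda\in\Irr(Z)\mid\chi\lambda=\chi\}$
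be the group of \emph{self-twists} of $\chi$.

\begin{thmABC}\label{thm:B}
Let $\chi$ be a regular character of $\G(\lri_\ell)$.
\begin{enumerate}
\item The restriction of $\chi$ to $\G'(\lri_\ell)$ is a sum of $|X(\chi)|$ distinct conjugate irreducible characters.
\item For a suitable choice of $(I,\tilde\sigma)$ inducing $\chi$, put $I'=I\cap\G'(\lri_\ell)$. There are an explicitly constructed irreducible constituent $\sigma'$ of $\tilde\sigma|_{I'}$, a group $U_\sigma$ of unitriangular matrices normalising $I'$, and an extension of $\sigma'$ to $I'U_\sigma$ which induces to one of these characters.
\item The statement of Theorem~\ref{thm:A} holds for $\G'$ and all $\ell$ if and only if $p\nmid n$.
\end{enumerate}
\end{thmABC}

For $n=2$, the role of unitriangular matrices and the failure of extension were found in \cite{HaSt,HS}. Part (1) follows from the uniqueness of Whittaker vectors. For $\GL_n$ this uniqueness is due to Patel and Singla \cite{PS}; we give a proof that covers $\GU_n$.

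For a monic polynomial $f$ of degree $n$ with reduction $\bar f\in k[t]$, put
\[
v=q^{n^2}\prod_{d=1}^n(1-\ee^dq^{-d}),\qquad
u_f=q^n\prod_{g\mid\bar f}(1-\ee^{\deg g}q^{-\deg g}),
\]
where $g$ runs over the distinct monic irreducible factors of $\bar f$.

\begin{thmABC}\label{thm:C}
For each monic $f\in k[t]$ of degree $n$, the group $\G(\lri_\ell)$ has exactly $q^{n(\ell-2)}u_f$ regular characters with residual polynomial $f$. They all have degree $q^{\binom n2(\ell-2)}v/u_f$.
\end{thmABC}

Thus the formulae of \cite[Theorems B and C, Corollary D]{KOS}, and the Ennola duality that they exhibit, hold for $p=2$ too.

Let $\zeta_\ell(s)=\sum\chi'(1)^{-s}$, summed over the regular characters $\chi'$ of $\G'(\lri_\ell)$, and let $\zeta^{\rm reg}_{\G'(\lri)}=\sum_{\ell\ge2}\zeta_\ell$. For monic $f\in\lri[t]$ of degree $n$, let $\iota(f)\le\infty$ be the index in $\G_1(\lri)$ of the group of determinants of the centraliser in $\G(\lri)$ of a regular element with characteristic polynomial $f$. For $\SL_n$ this is the index in $\lri^\times$ of the norms of units of $\lri[t]/(f)$. Using the Haar probability measure on such polynomials, put
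\[
\Omega(s)=\frac{q^{n-1}}{q-\ee}\int\iota(f)^{2+s}\,u_f\,(v/u_f)^{-s}\,df .
\]

\begin{thmABC}\label{thm:D}
The abscissa of convergence of $\zeta^{\rm reg}_{\G'(\lri)}$ is $2/n$ for all $n$ and $\lri$. Moreover:
\begin{enumerate}
\item If $n\ne0$ in $\lri$, then $\iota(f)$ depends only on $f$ modulo $\fp^{2\val(n)+1}$, and
\[
\zeta_\ell(s)=\Omega(s)\,q^{(\ell-2)(n-1-\binom n2s)}\qquad\text{for all }\ell\ge4\val(n)+2 .
\]
\item If $n=0$ in $\lri$ and $n\ge3$, then for $0\le s\le 5/(2n)$ the integral $\Omega(s)$ is finite and the same formula holds asymptotically as $\ell\to\infty$.
\end{enumerate}
\end{thmABC}

For $p\nmid n$, part (1) covers all $\ell\ge2$ and extends \cite[Theorem E]{KOS} to all $q$. For $n\ge3$ and $p\mid n$ we do not obtain a closed formula for $\zeta_\ell$ outside the range in (1).

For $n=2$ we obtain one at all levels. Here $\SU_2\simeq\SL_2$, and every irreducible character of positive level is regular. For $0\le E\le\infty$ let $\cA_E=\{2,4,\dots,2E\}\cup\{2E+1\}$, which for $E=\infty$ means the positive even integers. Put
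\[
\rho_E(a)=\begin{cases}(q-1)q^{-1-a/2}&\text{if $a\in\cA_E$ is even},\\ q^{-E-1}&\text{if }a=2E+1,\\ 0&\text{otherwise.}\end{cases}
\]
Write $\omega=2^{s+2}$, and let $\mathbf 1_P$ be $1$ if $P$ holds and $0$ otherwise. For integers $L\ge0$ define $M(L,0)=1+\mathbf 1_{L\ge1}(\omega-1)/q$ and, for $E\ge1$,
\begin{align*}
M(L,E)&=1+(\omega-1)A+(\omega-1)(\omega-2)B+\mathbf 1_{L\ge4}\bigl(q^{s-1}M(L-4,E-1)-q^{-3}\bigr),\\
A&=\frac{q-1}{q}\sum_{a\le L}\rho_E(a)+\frac{\rho_E(L-1)+\rho_E(L)}{q},\\
B&=\frac{q-1}{2q}\sum_{2L/3<a<L}\rho_E(a)+\frac{q-2}{6q}\,\rho_E(2L/3).
\end{align*}

\begin{thmABC}\label{thm:E}
Let $p=2$, let $e=\val(2)\le\infty$, and put $r_\ell=(\omega-1)\rho_e(\ell)$. The representation zeta function of $\SL_2(\lri)$ is $\zeta_{\SL_2(k)}(s)+\sum_{\ell\ge2}\zeta_\ell(s)$, where
\[
\zeta_\ell(s)=q^{\ell(1-s)}\left(\frac{(1-q^{-1})^2+r_\ell}{2(1+q^{-1})^{s}}+\frac{1-q^{-2}+r_\ell}{2(1-q^{-1})^{s}}+\frac{M(\ell,e)-1+q^{-1}-r_\ell}{(1-q^{-2})^{s}}\right).
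\]
In particular, it depends only on $q$ and $e$.
\end{thmABC}

\begin{corABC}\label{cor:F}
Let $q$ be even.
\begin{enumerate}
\item The zeta function of $\SL_2(\F_q[[t]])$ is a rational function of $2^{-s}$ and $(q\pm1)^{-s}$. Its abscissa of convergence is $1$, and it has a double pole at $s=1$.
\item The complex group algebras of $\SL_2(\lri_\ell)$ and $\SL_2(\F_q[t]/(t^\ell))$ are isomorphic if and only if $\ell\le2e$.
\end{enumerate}
\end{corABC}

The value of the abscissa in (1) is due to \cite{HS}. The range $\ell\ge2e+2$ in (2) is \cite[Theorem~1.1]{Hassain}, which we quote.

\subsection{Organisation of the paper}
Section~\ref{sec:notation} fixes notation and describes the regular elements. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:G} and~\ref{sec:G'}, and Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:enum}. Section~\ref{sec:SL2} deals with $\SL_2$.

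\section{Notation and preliminary remarks}\label{sec:notation}

We write $(g,h)=ghg^{-1}h^{-1}$, and a bar denotes reduction modulo $\pi$. We use the Clifford correspondence and Gallagher's theorem \cite[(6.11), (6.17)]{Isaacs} freely.

\subsection{Groups and Lie algebras}
If $\ee=1$, put $\Lri=\lri$, $\xi=1$, and let $\g=\h$ be the algebra of $n\times n$ matrices.

If $\ee=-1$, let $\Lri$ be the unramified quadratic extension of $\lri$, with conjugation $a\mapsto a^\circ$, and fix a unit $\xi$ with $\xi^\circ=-\xi$. All unimodular hermitian forms of rank $n$ over $\Lri$ are isometric, and we define $\GU_n$ by the form $\sum_i a_ib_{n+1-i}^\circ$. Let $y^\circ$ be the adjoint of a matrix $y$. Let $\h$ be the module of hermitian matrices, so that $\g=\xi\h$ is the Lie algebra.

In both cases $\h(\lri)\otimes_\lri\Lri=\mathrm M_n(\Lri)$, so the trace form on $\h$ is perfect. Put $\Lri_r=\Lri/\pi^r\Lri$. Let $\mathbf U\subset\G'$ be the upper unitriangular subgroup. The groups $\G$, $\G_1$ and $\mathbf U$ are smooth, so their reduction maps are onto. We abbreviate
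\[
G=\G(\lri_\ell),\quad G'=\G'(\lri_\ell),\quad U=\mathbf U(\lri_\ell),\quad U^i=U\cap\K^i,
\]
and write $Z^i$ for the congruence subgroups of $Z$. The determinant maps $G$ onto $Z$ and $\K^i$ onto $Z^i$.

\subsection{Duality}
Fix an additive character $\psi$ of the fraction field of $\Lri$ which is trivial on $\Lri$ and non-trivial on $\xi\fp^{-1}$. For $x\in\h(\lri_\ell)$ define a function on $G$ by
$\varphi_x(g)=\psi(\pi^{-\ell}\tr(x(g-1)))$. Then
\begin{equation}\label{eq:phi}
\varphi_x(gh)=\varphi_x(g)\varphi_x(h)\,\psi\bigl(\pi^{-\ell}\tr(x(g-1)(h-1))\bigr),\qquad
\varphi_x(g^{-1}hg)=\varphi_{gxg^{-1}}(h).
\end{equation}
Restriction of $\varphi_x$ identifies $\h(\lri_m)$ with $\Irr(\K^{m'})$, and $\h(k)$ with $\Irr(\K^{\ell-1})$. The characters of $\K^{m'}$ that are trivial on $\K^{m'}\cap G'$ correspond to the scalars $c\in\lri_m$.

\subsection{Regular elements}
Call $x\in\h(\lri_r)$ \emph{regular} if $\bar x$ is cyclic. Its centraliser in $\mathrm M_n(\Lri_r)$ is then $\Lri_r[x]$, so its centraliser $C_x(\lri_r)$ in $\G(\lri_r)$ is abelian. Let $\cS\subset\h$ consist of the matrices with ones on the subdiagonal and zeros below it. The first basis vector $e_1$ is cyclic for each of them. Part (1) of the next lemma is a form of Kostant's slice theorem \cite{Kostant}.

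\begin{lemma}\label{lem:reg}
Let $f\in\lri_r[t]$ be monic of degree $n$.
\begin{enumerate}
\item The elements of $\cS(\lri_r)$ with characteristic polynomial $f$ form a single free $\mathbf U(\lri_r)$-orbit.
\item The regular elements $x\in\h(\lri_r)$ with characteristic polynomial $f$ form a single $\G(\lri_r)$-orbit. We have $|C_x(\lri_r)|=q^{n(r-1)}u_f$, and $C_x(\lri_r)\to C_x(\lri_i)$ is onto for $1\le i\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x,x'\in\cS$ have polynomial $f$, there is a unique matrix $u$ with $ue_1=e_1$ and $ux=x'u$, and it is upper unitriangular. In the unitary case $(u^\circ)^{-1}$ has the same properties, so $u\in\mathbf U$.

For $\ee=1$ the companion matrix of $f$ lies in $\cS$. For $\ee=-1$, give $\Lri_r[t]/(f)$ the hermitian form whose value at $(a,b)$ is the coefficient of $t^{n-1}$ in the remainder of $ab^\circ$. Multiplication by $t$ is self-adjoint. The Gram matrix of $1,t,\dots,t^{n-1}$ has ones on the antidiagonal and zeros above it. As the trace $\Lri\to\lri$ is onto, we can make the last vector isotropic by adding a multiple of the first. Adding multiples of the first vector to the middle ones makes them orthogonal to the last. By induction we obtain monic polynomials of degrees $0,\dots,n-1$ with the standard Gram matrix. In this basis multiplication by $t$ lies in $\cS$.

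(2) The case $\ee=1$ is clear. For $\ee=-1$, the group $C_x$ is the kernel of the norm $\Lri_r[x]^\times\to\lri_r[x]^\times$. This extension of finite rings is \'etale, so the norm is onto, and it is also onto on each congruence subgroup. The assertions about $C_x$ follow. If $gxg^{-1}$ is hermitian for some $g\in\GL_n(\Lri_r)$, then $g^\circ g\in\lri_r[x]^\times$. Writing $g^\circ g=z^\circ z$ with $z\in\Lri_r[x]^\times$, we may replace $g$ by the unitary matrix $gz^{-1}$.
\end{proof}

\section{Construction of the regular characters of $\G(\lri)$}\label{sec:G}

Let $x\in\h(\lri_\ell)$ be regular with polynomial $f$. Put $C=C_x(\lri_\ell)$ and $\varphi=\varphi_x|_{\K^{m'}}$. By Lemma~\ref{lem:reg}, the orbit of $\varphi$ corresponds to $f$ modulo $\fp^m$, its stabiliser is $I=C\K^m$, and $I/\K^m\simeq C_x(\lri_m)$.

\subsection{Characters of $\K^m$}\label{subsec:heis}
If $\ell$ is even, the only character of $\K^m$ above $\varphi$ is $\sigma=\varphi$.

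Let $\ell$ be odd. Then $\K^{m+1}$ is central in $\K^m$, with quotient $\g(k)$. The pairing $\varphi((g,h))$ on this quotient comes from the alternating form $\tr(\bar x[y,z])$. Its radical is the centraliser $\mathfrak c$ of $\bar x$, which has dimension $n$ and preimage $R=(C\cap\K^m)\K^{m+1}$. We recall the Heisenberg lift \cite[8.3.3]{BF}. The characters $\sigma\in\Irr(\K^m\mid\varphi)$ correspond to the $q^n$ extensions $\theta$ of $\varphi$ to $R$, and they have degree $q^{\binom n2}$. If $J$ is the preimage of a maximal isotropic subspace, then $\sigma|_J$ is the sum of all extensions of $\theta$ to $J$, each taken once, and each of them induces to $\sigma$. Since $C$ is abelian it fixes $\theta$. Hence $\sigma$ has stabiliser $I$.

For either parity, let $z\in C\cap\K^1$ and $h\in\K^m$. Then $(z,h)\in\K^{m+1}$, and \eqref{eq:phi} gives $\varphi_x(h)=\varphi_x(zhz^{-1})=\varphi((z,h))\varphi_x(h)$. So $\varphi((z,h))=1$, and by Schur's lemma
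\begin{equation}\label{eq:scalar}
\text{$C\cap\K^1$ acts by scalars in every extension of $\sigma$ to $I$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}
By Clifford theory it suffices to extend $\sigma$ to $I$. If $\ell$ is even, we glue $\varphi$ to a character of $C$ that agrees with it on $C\cap\K^m$. Assume that $\ell$ is odd.

Write $\bar f=f_1\cdots f_r$ with each $f_i\in k[t]$ squarefree and $f_i=f_{r+1-i}$. This is possible because $\bar f$ is a square times a squarefree polynomial. Let $V=\Lri_1^n$ and $V_i=(f_1\cdots f_i)(\bar x)V$. Let $\mathcal Q$ be the algebra of matrices preserving this flag, and $\mathcal N$ its radical. Then $\tr(\mathcal N\mathcal Q)=0$ and $\Lri_1[\bar x]\subset\mathcal Q$. The radical of $\Lri_1[\bar x]$ lies in $\mathcal N$, because the $f_i$ are squarefree. In the unitary case $V_i^\perp=V_{r-i}$. Hence in both cases $\mathfrak q=\g(k)\cap\mathcal Q$ and $\mathfrak n=\g(k)\cap\mathcal N$ are $k$-forms of $\mathcal Q$ and $\mathcal N$.

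On $\mathfrak q$ the alternating form factors through $\mathfrak q/\mathfrak n$. Its radical there has dimension $n$, since $\bar x$ is cyclic on each $V_{i-1}/V_i$. So a maximal isotropic subspace $\mathfrak j$ of $\mathfrak q$ contains $\mathfrak n$ and has dimension
\[
\tfrac12(\dim\mathfrak q+\dim\mathfrak n+n)=\tfrac12(n^2+n).
\]
It is therefore maximal isotropic in $\g(k)$. Let $N\subset J$ be the preimages of $\mathfrak n\subset\mathfrak j$ in $\K^m$.

By \eqref{eq:phi}, $\varphi_x|_N$ is a character. Changing $x$ by an element of $\pi^m\h(\lri_\ell)$ does not affect $\varphi,I,R,N$ or $J$, and it multiplies $\varphi_x|_N$ by an arbitrary character of $\mathfrak n$. We may thus assume that $\varphi_x=\theta$ on $N\cap R$. As $J/\ker\varphi$ is abelian, some character $\theta_J$ of $J$ extends both $\theta$ and $\varphi_x|_N$.

Let $P$ be the Sylow $p$-subgroup of $C$. Its reduction lies in $1+\mathcal N$, so $(z,h)\in N$ for $z\in P$ and $h\in J$. Since $\tr(\bar x\mathcal N\mathcal Q)=0$, equation \eqref{eq:phi} gives
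\[
\varphi_x(h)=\varphi_x(zhz^{-1})=\varphi_x((z,h))\,\varphi_x(h).
\]
Hence $\theta_J((z,h))=1$. So the abelian group $P$ normalises $J$ and fixes $\theta_J$, and $\theta_J$ extends to $PJ$. As $P\cap\K^m\subset J$, inducing this extension to $P\K^m$ gives an extension of $\sigma$.

The group $P\K^m/\K^m$ is the Sylow $p$-subgroup of $I/\K^m$. The character $\sigma$ of the $p$-group $\K^m$ extends to the preimages of the other Sylow subgroups by coprimality \cite[(8.16)]{Isaacs}. Therefore it extends to $I$, by \cite[(11.31)]{Isaacs}. \qed

\subsection{Whittaker vectors}
From now on we take $x\in\cS(\lri_\ell)$, as Lemma~\ref{lem:reg} allows. The restriction of $\varphi_x$ to $U$ is the character $\vartheta(u)=\psi(\pi^{-\ell}\sum_iu_{i,i+1})$, which does not depend on $x$.

\begin{proposition}\label{prop:whit}
The character $\vartheta|_{U^m}$ occurs exactly once in $\sigma|_{U^m}$. The character $\vartheta$ occurs exactly once in the restriction of $\chi=\Ind_I^G\tilde\sigma$ to $U$.
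\end{proposition}

\begin{proof}
The first claim is clear for even $\ell$. For odd $\ell$, the image of $U^m$ in $\g(k)$ is isotropic of dimension $\binom n2$. It meets $\mathfrak c$ trivially, because it kills the cyclic vector $e_1$. So we may take $J=U^mR$ in Section~\ref{subsec:heis}, and exactly one extension of $\theta$ to $J$ agrees with $\vartheta$ on $U^m$.

For the second claim we use Mackey's formula. If the double coset $UgI$ contributes, then $\varphi_{gxg^{-1}}=\varphi_x$ on $U^{m'}$. This says that $gxg^{-1}-x$ is upper triangular modulo $\pi^m$, that is, $gxg^{-1}\in\cS(\lri_m)$. By Lemma~\ref{lem:reg}(1) we have $g\in UI$ and $U\cap I=U^m$, so the first claim applies.
\end{proof}

\section{Construction of the regular characters of $\G'(\lri)$}\label{sec:G'}

Keep the above notation, and put
\[
U_x=\{u\in U\mid uxu^{-1}\equiv x+c \bmod\pi^m\text{ for some scalar }c\}.
\]
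This group normalises $I$. By Lemma~\ref{lem:reg}(1), the map $u\mapsto c$ identifies $U_x/U^m$ with
\[
\Gamma_f=\{c\in\lri_m\mid f(t+c)=f(t)\text{ in }\lri_m[t]\}.
\]
Let $\varphi'$ be the restriction of $\varphi$ to $\K^{m'}\cap G'$. It determines $x$ modulo $\pi^m$ up to adding a scalar. So its stabiliser in $G$ is $IU_x$, and its stabiliser in $G'$ is $I'U_x$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) The constituents of $\chi|_{G'}$ are conjugate and have a common multiplicity. Since $U\subset G'$, this multiplicity is $1$ by Proposition~\ref{prop:whit}. Their number is $\langle\chi|_{G'},\chi|_{G'}\rangle=|X(\chi)|$.

(2) In a representation affording $\tilde\sigma$, let $W$ be the unique line on which $U^m$ acts by $\vartheta$. Let $\sigma'$ be the representation of $I'$ generated by $W$. It is irreducible, because exactly one irreducible summand of $\tilde\sigma|_{I'}$ contains $\vartheta|_{U^m}$. Let $U_\sigma$ be the stabiliser of the class of $\sigma'$ in $U_x$.

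For $u\in U_\sigma$ choose an operator $A_u$ with $A_u\sigma'(h)A_u^{-1}=\sigma'(uhu^{-1})$ for all $h\in I'$. As $u$ normalises $U^m$ and fixes $\vartheta|_{U^m}$, the operator $A_u$ preserves $W$. Scale it so that it acts on $W$ by $\vartheta(u)$. This determines $A_u$ uniquely. Hence $A_{uu'}=A_uA_{u'}$, and $A_u=\sigma'(u)$ for $u\in U\cap I'=U^m$. So $hu\mapsto\sigma'(h)A_u$ is an extension of $\sigma'$ to $I'U_\sigma$.

Apply the Clifford correspondence first to $\sigma'$ in $I'U_x$ and then to $\varphi'$ in $G'$. It shows that this extension induces irreducibly to $G'$. The result is a constituent of $\Ind_{I'}^{G'}\sigma'$, which is contained in $\chi|_{G'}$ by Mackey's formula.

(3) Suppose that $p\nmid n$. Then $\Gamma_f=0$, as one sees from the coefficient of $t^{n-1}$. Also $\K^m$ is the direct product of $\K^m\cap G'$ and its scalar matrices. So the relevant irreducible characters of $\K^m\cap G'$ are, up to conjugation in $G$, the restrictions of the characters $\sigma$. Such a restriction has stabiliser $I'$ and extension $\tilde\sigma|_{I'}$.

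Suppose that $p\mid n$. Choose $z\in\G_1(\lri)$ of infinite order with $z\equiv1$ modulo $\pi^2$. Put $m=\val(z^n-1)\ge2$, $\ell=2m$ and $f=t^n$. Then $\Gamma_f$ contains $\fp^{m-1}/\fp^m$. Choose $g\in\K^m$ with $\det g=z^n$, so that $h=z^{-1}g\in I'$. If $u\in U_x$ corresponds to $c\in\fp^{m-1}$, then
\[
\varphi'(h^{-1}u^{-1}hu)=\varphi_x(g)^{-1}\varphi_{x+c}(g)=\psi\bigl(\pi^{-\ell}c(z^n-1)\bigr).
\]
This differs from $1$ for a suitable $c$. So $\varphi'$ does not extend to its stabiliser.
\end{proof}

\section{Dimensions, enumeration and growth}\label{sec:enum}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For each $f$ modulo $\fp^m$ there are $q^{n(m'-m)}$ characters $\sigma$. Each has $|C_x(\lri_m)|=q^{n(m-1)}u_f$ extensions, and these induce to distinct characters of degree
\[
q^{\binom n2(m'-m)}\,[\G(\lri_m):C_x(\lri_m)]=q^{\binom n2(\ell-2)}v/u_f .
\]
Each residual polynomial has $q^{n(m-1)}$ lifts to $\lri_m[t]$.
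\end{proof}

\subsection{Self-twists}
We count characters of $G'$ through twist classes, as in \cite{HaSt}. The class of $\chi$ has $|Z|/|X(\chi)|$ elements. By Theorem~\ref{thm:B}(1) it accounts for $|X(\chi)|$ characters of $G'$, each of degree $\chi(1)/|X(\chi)|$. Summing over the regular characters of $G$, we get
\begin{equation}\label{eq:zeta}
\zeta_\ell(s)=|Z|^{-1}\sum_\chi|X(\chi)|^{2+s}\chi(1)^{-s}.
\end{equation}
Comparing central characters shows that $\lambda^n=1$ for all $\lambda\in X(\chi)$.

The \emph{conductor} of $\lambda$ is the least $a$ such that $\lambda$ is trivial on $Z^a$. If $a\le m$, then $\tilde\sigma\lambda$ is another extension of $\sigma$, so $\lambda\in X(\chi)$ if and only if $\lambda$ is trivial on $\det C$. Thus
\begin{equation}\label{eq:iota}
\text{$\chi$ has exactly }\iota_m(f):=[\G_1(\lri_m):\det C_x(\lri_m)]\text{ self-twists of conductor at most $m$.}
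\end{equation}
For $f\in\lri[t]$ the numbers $\iota_m(f)$ increase to $\iota(f)$.

If $a\ge2$, we choose $c\in\lri$ with $\val(c)=\ell-a$ such that
\begin{equation}\label{eq:c}
\lambda(z)=\psi(\pi^{-\ell}c(z-1))\qquad(z\in Z^{\lceil a/2\rceil}).
\end{equation}
Then $\lambda\circ\det=\varphi_c$ on $\K^{m'}$. So $\lambda\in X(\chi)$ implies that $c\in\Gamma_f$.

The next estimate controls the self-twists of large conductor. Implied constants depend only on $n$ and $q$.

\begin{proposition}\label{prop:fix}
Let $p\mid n$ and $b=n-n/p$. A character $\lambda$ of conductor $a$ is a self-twist of $O(q^{n\ell-ba})$ regular characters of $G$.
\end{proposition}

\begin{proof}
We may assume that $a\ge2$. For a polynomial $y$ put $Dy=(y(t+c)-y(t))/c$. Since $Dt^j=jt^{j-1}+\cdots$, the reduction of $D$ modulo $\pi$ has rank at least $b$ on polynomials of degree less than $n$.

Suppose that $\chi\lambda=\chi$. There is $u\in U$ with $uxu^{-1}=x+c+Y$ and $Y\equiv0$ modulo $\pi^m$. By Lemma~\ref{lem:reg}(1), $u\equiv1$ modulo $\pi^{\min(m,\ell-a)}$. The Clifford correspondence gives
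\begin{equation}\label{eq:fixed}
\tilde\sigma(u^{-1}hu)=\lambda(\det h)\,\tilde\sigma(h)\qquad(h\in I).
\end{equation}

\emph{Step 1: the number of $\chi$ for a given $f$.} There are at most $q^n$ choices of $\sigma$. Two extensions of $\sigma$ satisfying \eqref{eq:fixed} differ by a character of $C_x(\lri_m)$ that is invariant under the automorphism $y(x)\mapsto y(x+c)$. There are as many invariant characters as invariant elements. Suppose that $1+\pi^iy(x)$ is invariant, where $\deg y<n$ and $1\le i<m-(\ell-a)$. Then $Dy\equiv0$ modulo $\pi$. Filtering by congruence subgroups, we find that $f$ carries
\[
O\bigl(q^{nm-b\max(0,a-m')}\bigr)
\]
characters $\chi$ with $\chi\lambda=\chi$.

\emph{Step 2: a condition on $f$.} Let $0\le i\le\min(a-2,m-1)$ and put $r=a-1-i\ge1$. Take $\kappa=1+\pi^ry\in\Lri_\ell[t]$, subject to $\kappa\kappa^\circ=1$ if $\ee=-1$. The reduction $\bar y$ can be any element of $\xi k[t]$; for $\ee=-1$ use quotients $(1+\pi^rz)/(1+\pi^rz^\circ)$. Then $h=\kappa(x)$ lies in $C\cap\K^r$, and $h^{-1}u^{-1}hu\in\K^{m'}$. By \eqref{eq:scalar} and \eqref{eq:fixed},
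\[
\varphi_x(h^{-1}u^{-1}hu)=\lambda(\det h).
\]
Let $w=t/\kappa\in\Lri_\ell[t]$, so that $w\equiv t$ modulo $\pi$. Then
\[
\tr\bigl(x(h^{-1}u^{-1}hu-1)\bigr)=\pi^r\tr\bigl((w(x+c+Y)-w(x))\,y(x)\bigr).
\]
As $r+2m\ge\ell$, we may expand to first order in $Y$.

Write $[\,\cdot\,]$ for the coefficient of $t^{-1}$ in the expansion at infinity. For any polynomial $P$ we have $\tr P(x)=[Pf'/f]$. Since $x+Y$ has characteristic polynomial $f(t+c)$, we also have
\[
f(t+c)\equiv f(t)\bigl(1-\tr((t-x)^{-1}Y)\bigr),\qquad\text{so}\qquad\tr(P(x)Y)\equiv-c\,[P\,Df/f]
\]
modulo $\pi^{2m}$. Our condition becomes
\begin{equation}\label{eq:res}
\psi\bigl(\pi^{r-\ell}c\,S(f)\bigr)=\lambda(\det\kappa(x)),\qquad
S(f)=\bigl[\,y\,(Dw\cdot f'-w'(t+c)\,Df)/f\,\bigr].
\end{equation}
Here $\val(\pi^{r-\ell}c)=-i-1$, and $Dw\equiv w'\equiv1$ modulo $\pi$.

\emph{Step 3: the number of $f$.} Take $i=0$. Then $S(f)\equiv\tr y(x)-[y\,Df/f]$ modulo $\pi$, and the right-hand side of \eqref{eq:res} is $\psi(\pi^{r-\ell}c\tr y(x))$. Hence $[y\,Df/f]\equiv0$ for all $y$. As $\deg Df<n$, this gives $Df\equiv0$ modulo $\pi$.

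Now take $i\ge1$. Suppose that $f_1$ and $f_2=f_1+\pi^ig$ both satisfy \eqref{eq:res}, with corresponding matrices $x_1,x_2$. Put $\Lambda=\tr y(x_2)-\tr y(x_1)$. Using $Df_1\equiv0$ modulo $\pi$, we find
\[
S(f_2)-S(f_1)\equiv\Lambda-\pi^i[y\,Dg/f_1]\pmod{\pi^{i+1}}.
\]
Computing with companion matrices gives $\det\kappa(x_2)/\det\kappa(x_1)\equiv1+\pi^r\Lambda$ modulo $\pi^a$. By \eqref{eq:c} the terms in $\Lambda$ cancel from \eqref{eq:res}. So $[y\,Dg/f_1]\equiv0$ for all $y$, and $Dg\equiv0$ modulo $\pi$.

Thus, given $f$ modulo $\fp^i$, there are at most $q^{n-b}$ possibilities for $f$ modulo $\fp^{i+1}$. It follows that $O(q^{nm-b\min(a,m)})$ polynomials modulo $\fp^m$ occur. Multiplying by the bound of Step 1 proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
Let $\Omega_m(s)$ be defined like $\Omega(s)$, with $\iota_m$ in place of $\iota$. Replace $|X(\chi)|$ by $\iota_m(f)$ in \eqref{eq:zeta}. By the proof of Theorem~\ref{thm:C}, and since $|Z|=q^{\ell-1}(q-\ee)$, the resulting sum is
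\begin{equation}\label{eq:main}
\Omega_m(s)\,q^{(\ell-2)(n-1-\binom n2s)}.
\end{equation}

(1) Put $j=2\val(n)+1$. By Hensel's lemma, an element of $1+\pi^j\Lri$ has a unique $n$-th root in $1+\pi^{\val(n)+1}\Lri$. By uniqueness, the root has norm one if the element has. So the $j$-th congruence subgroup of $\G_1(\lri)$ consists of $n$-th powers. These are determinants of scalar matrices, whence $\iota=\iota_j$. Also, every self-twist has conductor at most $j$. For $m\ge j$ we conclude from \eqref{eq:iota} that $\zeta_\ell(s)$ equals \eqref{eq:main}.

(2) Let $p^d$ be the exact power of $p$ dividing $n$, and put $\beta=1-p^{-d}$. In characteristic $p$ we have $z^{p^d}-1=(z-1)^{p^d}$. So there are $O(q^{\beta a})$ characters $\lambda$ with $\lambda^n=1$ and conductor at most $a$.

Let $a(\chi)$ be the largest conductor occurring in $X(\chi)$. At least half of the elements of $X(\chi)$ have this conductor. Counting pairs $(\chi,\lambda)$ by Proposition~\ref{prop:fix}, we get
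\[
\sum_{a(\chi)=a}|X(\chi)|^{2+s}=O\bigl(q^{\beta a(1+s)}\cdot q^{\beta a}\cdot q^{n\ell-ba}\bigr)
\qquad(0\le s\le 5/(2n)).
\]
In this range $\beta(2+s)<b$. Indeed, for $n=3$ we have $\frac23\cdot\frac{17}6<2$, for $n=4$ we have $\frac34\cdot\frac{21}8<2$, and for $n\ge5$ we have $\beta(2+s)<\frac52\le\frac n2\le b$. So the sum over all $a$ is $O(q^{n\ell})$, and the sum over $a>m$ is $o(q^{n\ell})$.

By \eqref{eq:iota} we have $\iota_m(f)\le|X(\chi)|$, with equality if $a(\chi)\le m$. Hence the $\Omega_m(s)$ are bounded, and $\zeta_\ell(s)$ is asymptotic to \eqref{eq:main}. By monotone convergence, $\Omega_m(s)\to\Omega(s)<\infty$.

In both cases the abscissa of convergence is $(n-1)/\binom n2=2/n$. The remaining case, $n=2$ in characteristic two, is part of Corollary~\ref{cor:F}(1). \qed

\section{The zeta function of $\SL_2(\lri)$ in residue characteristic two}\label{sec:SL2}

Let $G=\GL_2(\lri_\ell)$ and $p=2$. Choose $\psi$ so that $\psi(\pi^{-1}z)=(-1)^{\Tr(\bar z)}$ for $z\in\lri$, where $\Tr=\Tr_{k/\F_2}$. A non-scalar $2\times2$ matrix over $k$ is cyclic. So every irreducible character of $\SL_2(\lri)$ of positive level is regular, and we have to evaluate \eqref{eq:zeta}.

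All self-twists lie in $Q=\{\lambda\mid\lambda^2=1\}$. Let $Q_a$ consist of the elements of $Q$ of conductor at most $a$. We use the standard description of the squares in $\lri^\times$; see \cite[\S63A]{OM} for characteristic zero, the other case being clear. The conductors of the non-trivial elements of $Q$ are the $a\le\ell$ in $\cA_e$, and there are $q^a\rho_e(a)$ elements of conductor $a$. For even $a\in\cA_e$, the leading coefficient of $c$ in \eqref{eq:c} identifies $Q_a/Q_{a-2}$ with $k$. For $a=2e+1$ we have $[Q_a:Q_{a-1}]=2$.

\subsection{Separable residual polynomials}\label{subsec:sep}
Let $f=t^2-\tau t+\Delta$ with $\tau$ a unit, and let $\lambda\in X(\chi)$ be non-trivial. If its conductor were less than $\ell$, then $c\in\fp\cap\Gamma_f$ would give $c\equiv0$ modulo $\fp^m$, and hence $\tilde\sigma\lambda=\tilde\sigma$. By \eqref{eq:scalar}, $\lambda$ would be trivial on $\det(C\cap\K^1)=1+\fp$, which is impossible as $|k^\times|$ is odd. So $\lambda$ has conductor $\ell$, and $|X(\chi)|\le2$.

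Conversely, let $\lambda\in Q$ have conductor $\ell$. An irreducible character of $G$ fixed by $\lambda$ lies above a matrix $\bar x$ conjugate to $\bar x+\bar c$, where $\bar c\ne0$. So it is regular, with separable residual polynomial. The number of fixed characters is the trace of multiplication by $\lambda\circ\det$ on class functions. It therefore equals $\sum\lambda(\det g)$, summed over the conjugacy classes of $G$.

The scalar classes contribute $|Z|$. The other classes are represented by $z+\pi^iy$, where $0\le i<\ell$, $z$ runs over representatives of units modulo $\fp^i$ ($z=0$ if $i=0$), and $y$ is a regular matrix over $\lri_{\ell-i}$ determined by its trace and determinant. Summing over $\det y$ for $i=0$, and over $\tr y$ for $i\ge1$, gives zero. So $\lambda$ fixes $|Z|$ characters.

Consider the principal series characters attached to unordered pairs $\{\mu_1,\mu_2\}\subset\Irr(Z)$ with $\mu_1/\mu_2$ of conductor $\ell$. By Mackey's formula they are irreducible and distinct. They are regular with split separable residual polynomial, and by Theorem~\ref{thm:C} they exhaust such characters. Those fixed by $\lambda$ are the $|Z|/2$ with $\mu_2=\mu_1\lambda$. The other $|Z|/2$ fixed characters have irreducible residual polynomial.

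There are $q(q-1)/2$ residual polynomials of each of these two kinds, and $q^\ell\rho_e(\ell)$ choices of $\lambda$. Theorem~\ref{thm:C} and \eqref{eq:zeta} now give the first two terms in Theorem~\ref{thm:E}.

\subsection{Inseparable residual polynomials}
By Theorem~\ref{thm:C} and \eqref{eq:zeta}, these contribute
\begin{equation}\label{eq:insep}
q^{\ell-1}\bigl(q^\ell(1-q^{-2})\bigr)^{-s}\cdot\bigl(\text{mean value of }|X(\chi)|^{s+2}\bigr).
\end{equation}
Twisting preserves $X(\chi)$ and permutes the $q$ inseparable polynomials transitively, so we may assume that $\bar f=t^2$. Put
\[
x=\begin{pmatrix}0&-\Delta\\1&\tau\end{pmatrix}\quad(\tau,\Delta\in\fp),\qquad J=\{g\in\K^m\mid g_{12}\in\fp^{m'}\},\qquad H=CJ .
\]
By \eqref{eq:phi}, $\varphi_x|_J$ is a character, and it induces to some $\sigma$. If $\ell$ is odd, changing $(\tau,\Delta)$ by $\pi^m(\tau_1,\Delta_1)$ multiplies $\varphi_x(1+\pi^m(z_0+z_1x))$ by $\psi(\pi^{-1}(\tau_1z_0-\Delta_1z_1))$. So all the characters $\sigma$ above $\varphi$ occur, once each. It follows that the characters under consideration are
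\[
\chi=\Ind_H^G\Theta,\qquad\text{where $\Theta$ is a linear character of $H$ extending $\varphi_x|_J$.}
\]
The pair $(\tau,\Delta)$ modulo $\fp^{m'}$ is determined by $\chi$, and for fixed $x$ distinct $\Theta$ give distinct $\chi$. We may therefore compute the mean value by taking $(\tau,\Delta)$ Haar distributed in $\fp\times\fp$, and then $\Theta$ uniformly distributed.

For $c\in\fp$ choose $\mu\in\Irr(Z)$ with $\mu(1+z)=\psi(\pi^{-\ell}cz)$ for $z\in\fp^m$. Then $\mu\circ\det=\varphi_c$ on $J$. The matrix $u=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ normalises $J$. Computing $u^{-1}(x+c)u$ shows that twisting by $\mu$ acts on the parameters by
\begin{equation}\label{eq:transl}
(\tau,\Delta)\mapsto(\tau+2c,\ \Delta+c\tau+c^2).
\end{equation}
This map preserves both Haar measure and the distribution of $X(\chi)$ as $\Theta$ varies.

By Section~\ref{subsec:sep}, no self-twist has conductor $\ell$. Let $\lambda\in Q$ have conductor $a$ with $2\le a<\ell$, and take $c$ as in \eqref{eq:c}. Then $2c\in\fp^{m'}$, because $\lambda^2=1$. So $\lambda\in X(\chi)$ forces
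\begin{equation}\label{eq:cong}
c(c+\tau)\in\fp^{m'}.
\end{equation}
Assume \eqref{eq:cong}. Then $u$ normalises $H$, and $\chi\lambda=\Ind_H^G(\Theta\Phi_\lambda)$, where
\[
\Phi_\lambda(h)=\Theta(uhu^{-1})\,\Theta(h)^{-1}\lambda(\det h)
\]
is a character of $H/J=C_x(\lri_m)$ that is trivial on scalars. Thus $\lambda\in X(\chi)$ if and only if $\Phi_\lambda=1$. Every element of $C$ is a scalar multiple of some $1+bx$, and we write $\Phi_\lambda(b)$ for the value there. Put $N_b=\det(1+bx)=1+b\tau+b^2\Delta$. We claim that
\begin{equation}\label{eq:Phi}
\Phi_\lambda(b)=\psi(-\pi^{-\ell}bc^2/N_b)\,\lambda(N_b)\qquad\text{if }bc\in\fp^m .
\end{equation}
A related expression appears in the extension criteria of \cite{HS,Hassain}. To prove \eqref{eq:Phi}, put $h=1+bx$ and
\[
Y=uxu^{-1}-x=\begin{pmatrix}c&c\tau-c^2\\0&-c\end{pmatrix}\equiv c\pmod{\pi^{m'}}.
\]
Then $h^{-1}uhu^{-1}=1+bh^{-1}Y$ lies in $J$. Now use $xh^{-1}=(x+b\Delta)/N_b$, $\tr Y=0$ and $\tr(xY)=-c^2$.

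\subsection{Two lemmas}
Fix $i$ with $0\le i\le\min(e,\ell/4)$. Assume that $\tau\in\fp^{2i}$ and $\Delta=\pi^{2i+1}\eta$ with $\eta\in\lri$. Put
\[
L=\ell-4i,\qquad E=e-i,\qquad\delta=\val(\tau)-2i .
\]
We say that $\lambda$ has \emph{index} $\alpha$ if its conductor is $a=2i+\alpha$. The positive indices lie in $\cA_E$.

\begin{lemma}\label{lem:lead}
Let $\lambda$ have index $\alpha$ and conductor $2\le a<\ell$. Let $w\ge\max(0,2\alpha-L,\alpha-\delta)$ be an integer. If $w\le m$ then \eqref{eq:cong} holds. Whenever \eqref{eq:cong} holds, we have the following.
\begin{enumerate}
\item If $2w+\val\eta\ge\alpha-1$, then $\Phi_\lambda(b)=1$ for $b\in\fp^w$.
\item If $w\ge1$ and $2w+\val\eta\ge\alpha$, then
\[
\Phi_\lambda(b)=\psi\bigl(\pi^{-\ell}(bc^2+bc\tau+b^2c\Delta)\bigr)\qquad(b\in\fp^{w-1}).
\]
The last term may be omitted if $2w+\val\eta>\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
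The elements $\pi^{-\ell}c^2$, $\pi^{-\ell}c\tau$ and $\pi^{-\ell}c\Delta$ have valuations $L-2\alpha$, $\delta-\alpha$ and $1+\val\eta-\alpha$. This gives the first assertion. We have $w\ge\alpha-L/2$ and, if $w\ge1$, also $w-1\ge\alpha-(L+1)/2$. Since $\val c=2i+L-\alpha$, in both cases $\val(bc)\ge(\ell-1)/2$. So $bc\in\fp^m$ and \eqref{eq:Phi} applies. In (1) we have $bc^2\in\fp^\ell$ and $N_b\in1+\fp^a$. In (2) we have $bc^2\in\fp^{\ell-1}$ and $N_b\in1+\fp^{a-1}$, and we use \eqref{eq:c}.
\end{proof}

Taking $w=0$ shows that $Q_{2i}\subset X(\chi)$. This subgroup has order $q^i$.

Call a positive index $\alpha$ \emph{high} if $w=\max(2\alpha-L,\alpha-\delta)$ satisfies $w\ge1$ and $2w+\val\eta>\alpha$. By Lemma~\ref{lem:lead}(2), a self-twist of high index requires $c^2$ and $c\tau$ to have the same leading term. Hence
\begin{equation}\label{eq:high}
\alpha=L-\delta,\qquad c\equiv\tau\pmod{\pi\tau}.
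\end{equation}
So there is at most one such index, and the quotient of two such self-twists has smaller conductor.

\begin{lemma}\label{lem:count}
Fix $\Delta$ and $\delta$, with $d=2i+\delta\ge1$, and suppose that $\alpha=L-\delta$ is high. Let $\lambda\in Q$ have index $\alpha$. With respect to the Haar probability measure on $\lri$, the pairs $(\tau,\Theta)$ with $\val\tau=d$ and $\lambda\in X(\chi)$ have measure $q^{-a}$.
\end{lemma}

\begin{proof}
Here $a=\ell-d$, $\val c=d$ and $w=\ell-2d\ge1$. For $m-d\le r\le m$, let $S_r$ be the set of $\tau$ of valuation $d$ for which \eqref{eq:cong} holds and $\Phi_\lambda$ is trivial on $\fp^r$. By \eqref{eq:Phi} this set does not depend on $\Theta$.

Put $r_0=\min(m,w-1)$, so that $r_0\ge m-d$. We show by descending induction that $S_r$ is a single coset of $\fp^{a-r}$ for $r\le r_0$. If $w-1\ge m$, then $S_m=-c+\fp^{m'-d}$. Otherwise \eqref{eq:cong} is automatic, and $S_{w-1}=c+\fp^{d+1}$ by Lemma~\ref{lem:lead}(2). This settles $r=r_0$.

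For $\tau\in S_{r+1}$, the restriction of $\Phi_\lambda$ to $\fp^r$ is a character of $\fp^r/\fp^{r+1}$. Adding $\tau_1\in\fp^{a-r-1}$ to $\tau$ changes $N_b$ by $b\tau_1\in\fp^{a-1}$. This does not change the first factor in \eqref{eq:Phi}, and it multiplies the second by $\psi(\pi^{-\ell}bc\tau_1)$. So exactly one class of $\tau_1$ modulo $\fp^{a-r}$ makes the character trivial, which completes the induction. In particular $S_{m-d}$ has measure $q^{-m'}$.

Multiplying $\Theta$ by a character $\theta$ of $C_x(\lri_m)$ multiplies $\Phi_\lambda$ by $h\mapsto\theta(uhu^{-1}h^{-1})$. The latter runs uniformly through the characters that are trivial on the fixed subgroup of $u$. This subgroup consists of the scalar multiples of the $1+bx$ with $b\in\fp^{m-d}$, and it has index $q^{m-d}$. So $\Phi_\lambda=1$ for a proportion $q^{d-m}$ of the $\Theta$ if $\tau\in S_{m-d}$, and for none otherwise. The total measure is $q^{d-m-m'}=q^{-a}$.
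\end{proof}

From now on we normalise Haar measure so that $\tau\in\fp^{2i}$ and $\eta\in\lri$ each have total mass one. There are $q^a\rho_e(a)$ characters of conductor $a$, and $\rho_e(a)=q^{-i}\rho_E(\alpha)$. So Lemma~\ref{lem:count} has the following consequence, for fixed $\eta$ and a high index $\alpha=L-\delta$.
\begin{equation}\label{eq:mean}
\text{The number of self-twists of index $\alpha$ has integral $q^i\rho_E(\alpha)$ over $\val\tau=2i+\delta$.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:E}}
Put $\nu=|X(\chi)|/q^i$. We show, by induction on $L$, that for $i\ge1$ the integral of $\nu^{s+2}$ is $M(L,E)$. The case $i=0$ is the same except that $\delta=0$ is excluded, and we correct for this at the end. If $\nu\in\{1,2,4\}$, then
\begin{equation}\label{eq:nu}
\nu^{s+2}=1+(\omega-1)(\nu-1)+(\omega-1)(\omega-2)\mathbf 1_{\nu=4}.
\end{equation}
Also, $q^i(\nu-1)$ is the number of self-twists of positive index.

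\emph{Case 1: $E=0$.} The only positive index is $1$, and $\nu\le2$. If $L\ge2$ and $\delta\ge1$, then $\nu=2$ by Lemma~\ref{lem:lead}(1) with $w=0$. This set has mass $1/q$. In all other cases the index is high, and \eqref{eq:high} forces $L=1$ and $\delta=0$. There \eqref{eq:mean} gives mass $1/q$ for $\nu=2$. So the integral is $M(L,0)$.

\emph{Case 2: $E\ge1$ and $\eta$ is a unit.} Call an index $\alpha\in\cA_E$ \emph{low} if it is not high. This means that $2\alpha-L$ and $\alpha-\delta$ are at most $\lfloor\alpha/2\rfloor$, or equivalently that $\alpha\le2L/3$ and $\alpha\le2\delta$. The low indices form an initial segment of $\cA_E$. Let $X_0$ be the subgroup of $X(\chi)$ of elements whose index is low or non-positive. By \eqref{eq:high} we have $[X(\chi):X_0]\le2$.

Let $\alpha=2j$ be low. Write the leading coefficient of $c$ as $\gamma^2$, and let $\tau_j\in k$ be the residue of $\pi^{-2i-j}\tau$. As $\Tr(z^2)=\Tr(z)$, Lemma~\ref{lem:lead}(2) with $w=j$ gives
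\[
\Phi_\lambda(\pi^{j-1}z)=(-1)^{\Tr(\bar zP_j(\gamma))},\qquad
P_j(\gamma)=\mathbf 1_{L=3j}\,\gamma^4+\tau_j\gamma^2+\bar\eta^{1/2}\gamma .
\]
The additive polynomial $P_j$ is injective on $k$ unless $j=\min(\delta,L/3)$, and in that case $2j$ is the largest low index. We claim that
\begin{equation}\label{eq:low}
[X_0:Q_{2i}]=\begin{cases}|\ker P_j|&\text{if the largest low index is }2j,\\ 2&\text{if it is }2E+1.\end{cases}
\end{equation}
The inequality $\le$ follows from the injectivity of the preceding polynomials $P_j$. For the reverse inequality we bound the orbit of $\chi$ under twisting.

In the first case, the $\Phi_\lambda$ with $\lambda\in Q_{2i+2j}$ are trivial on $\fp^j$, and they have $q/|\ker P_j|$ possible restrictions to $\fp^{j-1}$. So the orbit of $\chi$ under this group of order $q^{i+j}$ has at most $q^j/|\ker P_j|$ elements. In the second case, every $\Phi_\lambda$ is trivial on $\fp^E$ by Lemma~\ref{lem:lead}(1). So the orbit under $Q$, which has order $2q^{i+E}$, has at most $q^E$ elements. This proves \eqref{eq:low}.

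We now fix $\eta$ and compute the contribution of each $\alpha\in\cA_E$ to the integral of $\nu-1$. Note that the index $L-\delta$ is high exactly when $3\delta<L$, that is, when it exceeds $2L/3$.
\begin{itemize}
\item Let $\alpha=2j\le2L/3$. It contributes only if $\delta\ge j$, which has mass $q^{-j}$. Then $\tau_j$ is uniformly distributed, and each $\gamma\ne0$ is a root of $P_j$ for exactly one $\tau_j$. The contribution is $q^{-j}(q-1)/q=\rho_E(\alpha)$.
\item Let $\alpha=2E+1\le2L/3$. It contributes $1$ exactly when $\delta\ge E+1$, which has mass $\rho_E(\alpha)$.
\item If $2L/3<\alpha\le L$, the contribution is $\rho_E(\alpha)$ by \eqref{eq:mean}. If $\alpha>L$ it is zero, by \eqref{eq:high}.
\end{itemize}
The units $\eta$ have mass $(q-1)/q$, so we obtain the first term of $A$.

The index in \eqref{eq:low} equals $4$ only if $3\delta\ge L$, and then there is no self-twist of high index. So $\nu\le4$, and $\nu=4$ arises in two ways.

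In the first, $j=L/3$ is an integer in $[1,E]$, $\delta\ge j$, and $P_j$ has four roots. Such polynomials correspond to the $(q-1)(q-2)/6$ two-dimensional $\F_2$-subspaces of $k$. The mass is $q^{-j-2}(q-1)(q-2)/6$, which is the second term of $B$.

In the second, $1\le\delta<L/3$ and there is a self-twist of index $\alpha=L-\delta\in\cA_E$. For such $\alpha$ we have $\delta\le E$, so $|X_0|=2q^i$ by \eqref{eq:low}. The number of self-twists of index $\alpha$ is therefore $0$ or $2q^i$. By \eqref{eq:mean} the mass is $\frac{q-1}{2q}\rho_E(\alpha)$. Summing over $2L/3<\alpha<L$ gives the first term of $B$.

\emph{Case 3: $E\ge1$, $\eta\in\fp$, and either $\delta\le1$ or $L\le3$.} For $\alpha\ge2$ we have $\max(2\alpha-L,\alpha-\delta)\ge\alpha/2$, so every positive index is high. Hence $\nu\le2$, and a self-twist of positive index has $\alpha=L-\delta$ with $\delta\le1$. By \eqref{eq:mean} we obtain the second term of $A$.

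\emph{Case 4: $E\ge1$, $\eta\in\fp$, $\delta\ge2$ and $L\ge4$.} This is the set $\tau,\Delta\in\fp^{2i+2}$, which has mass $q^{-3}$. Since $i<e$, the maps \eqref{eq:transl} with $c\in\fp^{i+1}$ preserve it, and they change $\Delta$ by $c^2$ modulo $\fp^{2i+3}$. So it is a disjoint union of $q$ images of the set $\tau\in\fp^{2i+2}$, $\Delta\in\fp^{2i+3}$. By induction it contributes $q^{-3}q^{s+2}M(L-4,E-1)$.

Cases 2 and 3 have total mass $1-\mathbf 1_{L\ge4}q^{-3}$. By \eqref{eq:nu}, Cases 2--4 add up to $M(L,E)$.

Finally let $i=0$. Excluding $\delta=0$ removes mass $1-q^{-1}$. It also removes the contribution $\rho_e(\ell)$ of the index $\alpha=L$ to $A$, and it does not affect $B$. So the integral over $\tau\in\fp$ is $M(\ell,e)-1+q^{-1}-r_\ell$. The mean value in \eqref{eq:insep} is $q$ times this integral, which gives the third term in Theorem~\ref{thm:E}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:F}]
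(1) For $E=\infty$ we have $A=(q-1)/q^2$ if $L\ge2$, and $A=0$ otherwise. Put $T=q^{1-s}$. Summing geometric series gives $\sum_\ell\rho_\infty(\ell)T^\ell=(q-1)T^2/(q(q-T^2))$ and
\begin{align*}
(1-T^3)\sum_{L\ge0}M(L,\infty)T^L={}&\frac{1-q^{-3}T^4+(\omega-1)(q-1)q^{-2}T^2}{1-T}\\
&+(\omega-1)(\omega-2)\,\frac{(q-1)T^3}{q^2(q-T^3)}\left(\frac{(q-1)T^2}{2(q-T^2)}+\frac{q-2}{6}\right).
\end{align*}
These series converge for $\operatorname{Re}s>1$. The degrees of the irreducible characters of $\SL_2(k)$ lie in $\{1,q,q\pm1\}$. Together with Theorem~\ref{thm:E}, this proves rationality. At $s=1$ we have $T=1$ and $\omega=8$, so the first numerator on the right is positive. Hence $\sum_L M(L,\infty)T^L$ has a double pole there. The remaining terms of the zeta function have at most simple poles at $s=1$.

(2) If $L\le2E$, then $M(L,E)=M(L,\infty)$ by induction on $L$. So for $\ell\le2e$ the two groups have the same character degrees, with multiplicities. By Theorem~\ref{thm:E}, the group $\SL_2(\lri_\ell)$ has
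\begin{equation}\label{eq:max}
\tfrac12q^\ell\bigl((1-q^{-1})^2-\rho_e(\ell)\bigr)
\end{equation}
irreducible characters of degree $q^\ell+q^{\ell-1}$. This distinguishes the two groups for $\ell=2e+1$. For $\ell\ge2e+2$ the group algebras are non-isomorphic by \cite[Theorem~1.1]{Hassain}.
\end{proof}

\begin{remark}
Setting $s=0$ shows that $\SL_2(\lri_\ell)$ has $q^\ell M(\ell,e)|_{s=0}$ more conjugacy classes than $\SL_2(\lri_{\ell-1})$. For $\ell=2,3,4,5$ the class numbers are $10,30,76,168$ if $\lri=\mathbb Z_2$, and $10,24,58,132$ if $\lri=\F_2[[t]]$. For $\ell=4,6$, formula \eqref{eq:max} gives $2,8$ for $\mathbb Z_2$ and $1,6$ for $\F_2[[t]]$. These last four values agree with the table in \cite[Section~1]{HS}.
\end{remark}

\end{document}
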